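\documentclass{article}

\title{Simply Exponential Estimates for the Lattice Points of Totally Unimodular Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of lattice points of every totally unimodular polytope $\{y\in\R^n_{\ge0}: My=b\}$ with $m$ equations up to a factor $7.02^m$. The estimate is the Gurvits capacity divided by the square root of a covariance determinant. It improves the bounds of Leake and Mohammadi Yekta, which are a factor $e^m(1+\|b\|_1)^m$ apart. Together with a second estimate, it gives a deterministic polynomial-time algorithm with approximation factor $e^{\min(r,n-r)}$, where $r$ is the rank of $M$. We also answer in the negative their question of whether the count is log-concave under arbitrary convex combinations of right-hand sides. The inequality they ask for does hold up to a factor $7.02^m$, and an exponential factor is necessary. It holds exactly for polytopes defined by difference constraints.
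\end{abstract}

\section{Introduction}

Let $M$ be an $m\times n$ totally unimodular (TU) matrix, meaning that each of its minors is $0$ or $\pm1$, and let $a_1,\dots,a_n$ be its columns. For $b\in\Z^m$ put
\[
Q=\{y\in\R^n_{\ge0}: My=b\},\qquad N(b)=\#(Q\cap\Z^n).
\]
Depending on $M$, the number $N(b)$ counts contingency tables, integer flows, order-preserving maps, or independent sets of a bipartite graph. We say that $M$ has \emph{bounded fibers} if $\ker M\cap\R^n_{\ge0}=\{0\}$.

Leake and Mohammadi Yekta \cite{LMY} proved that $N$ is log-concave along lines. They deduced that
\begin{equation}\label{eq:LMY}
e^{-m}(1+\|b\|_1)^{-m}\,\mathcal E\le N(b)\le\mathcal E,
\qquad\text{where}\quad
\mathcal E=\inf_{x>0}\ x^{-b}\prod_{j=1}^n\sum_{t\ge0}x^{ta_j}
\end{equation}
is the capacity. Their paper leaves two problems open:
\begin{enumerate}
\item Can $N(b)$ always be estimated within a simply exponential factor?
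\item Is $N$ log-concave under arbitrary convex combinations, and not only along lines?
\end{enumerate}
They suggested reaching the first through the second. We show that the answer to the first is yes, although the answer to the second is no.

The dependence on $\|b\|_1$ in \eqref{eq:LMY} is tight in the worst case, so $\mathcal E$ must be corrected by a factor that depends on the instance. The ratio $N(b)/\mathcal E$ is the probability that $MY$ equals its mean $b$, for a certain vector $Y$ of independent geometric variables. We prove that the Gaussian prediction for this probability is always correct up to a constant factor per equation.

The lower bound does not use the usual induction on variables. Instead we add up $2^\ell$ copies of $Y$ and then halve the sum repeatedly. Each halving is a symmetric problem, in which the balanced outcome is the most likely one. This bounds its probability below in terms of a covariance matrix. The upper bound is Fourier analytic.

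\subsection{Our Results}

Suppose $Q$ is nonempty and bounded. Let $g(x)=(x+1)\log(x+1)-x\log x$, and let $z$ be the maximizer of the strictly concave function $\sum_jg(x_j)$ on $Q$. Then $\mathcal E=\exp\sum_j g(z_j)$ by \cite[Corollary 4.8]{LMY}. Define
\[
\Sigma=\sum_{j=1}^n z_j(1+z_j)\,a_ja_j^\top .
\]

\begin{theorem}[Theorem \ref{thm:count} and Section \ref{sec:tight}]\label{main}
For every $m\times n$ TU matrix $M$ and every $b\in\Z^m$ such that $Q$ is nonempty and bounded,
\[
(2\pi e)^{-m/2}\,\frac{\mathcal E}{\sqrt{\det(\Sigma+\frac16I)}}
\ \le\ N(b)\ \le\
\left(e+\tfrac16\right)^{m/2}\frac{\mathcal E}{\sqrt{\det(\Sigma+\frac16I)}}.
\]
The ratio of the two bounds is at most $7.02^m$. For this estimate it cannot be reduced to $e^{o(m)}$.
\end{theorem}

The gap is independent of $b$ and $n$, and it is smaller than the gap in \eqref{eq:LMY} whenever $\|b\|_1\ge2$. The same result holds with weights. It also holds with entrywise upper bounds on $y$, with $9.79$ in place of $7.02$ and without increasing $m$.

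A different and more elementary estimate is accurate when the dimension is small (Theorem \ref{thm:dim}). Using the better of the two gives the following algorithm.

\begin{theorem}[see Section \ref{sec:alg}]\label{main-alg}
There is a deterministic algorithm which, given an $m\times n$ TU matrix $M$ of rank $r$ with bounded fibers and $b\in\Z^m$, outputs a number $\widehat N$ with
\[
e^{-\min(r,n-r)}\,\widehat N\le N(b)\le e^{\min(r,n-r)}\,\widehat N
\]
in time polynomial in $m$, $n$ and $\log(1+\|b\|_1)$.
\end{theorem}

The second problem is \cite[Question 1.6]{LMY}. It asks whether
\begin{equation}\label{eq:Q}
N(b)\ge\prod_{a}N(a)^{\mu(a)}
\end{equation}
for every finitely supported probability distribution $\mu$ on $\Z^m$ with mean $b\in\Z^m$.

Call $M$ \emph{cographic} if there is a connected digraph $(V,E)$ with $E=[n]$ such that $\ker M\cap\Z^n=\{\nabla\phi:\phi\in\Z^V\}$, where $(\nabla\phi)_{uv}=\phi_v-\phi_u$. The corresponding polytopes are those defined by difference constraints. They include order polytopes, independent set polytopes of bipartite graphs, and flow polytopes of planar graphs.

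\begin{theorem}[see Section \ref{sec:LC}]\label{main-LC}
Consider TU matrices $M$ with $m$ rows and bounded fibers.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:Q} is false in general. For every $m=4L+1$ there is an example, with $\mu$ uniform on three points, in which the left side is $3(8/9)^{L/3}$ times the right side. This ratio is less than $1$ for $L\ge28$.
\item[(b)] We always have $N(b)\ge7.02^{-m}\prod_aN(a)^{\mu(a)}$.
\item[(c)] Inequality \eqref{eq:Q} holds if $M$ is cographic.
\end{enumerate}
\end{theorem}

By (a) and (b), the worst possible loss in \eqref{eq:Q} is $e^{\Theta(m)}$.

\subsection{An Open Question}

Our counterexample is not a flow problem, and we could not decide the case from which the question originates.

\begin{question}[Barvinok \cite{Bar07}]
Does \eqref{eq:Q} hold for weighted counts of contingency tables?
\end{question}

For $p\times q$ tables with entry sum $T$, Barvinok proved the inequality up to a factor $(\kappa T/s)^{(s-1)/2}$, where $s=\min(p,q)$ and $\kappa$ is an absolute constant. Corollary \ref{cor:approx} gives the factor $7.02^{p+q-1}$, which does not depend on the margins. We also do not know the optimal constants in Theorem \ref{main}.

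\subsection{Previous and Related Work}

\paragraph{Approximation.}
The point $z$ and the Gaussian approximation are due to Barvinok and Hartigan \cite{BH10}, who proved that the approximation is asymptotically accurate under regularity conditions. Shapiro \cite{Sha10} improved the upper bound $N(b)\le\mathcal E$ by anti-concentration estimates. Barvinok and Rudelson \cite{BR21} showed that a formula of this type gives the \emph{volume} of an arbitrary polytope $\{y\ge0:My=b\}$ within a factor $e^{O(m)}$. Theorem \ref{main} is a lattice point analogue of their theorem. Before \cite{LMY}, capacity lower bounds were known for contingency tables and flows \cite{Bar09,BLP23,LMYb}.

More is known for special matrices. There are now fully polynomial randomized approximation schemes for cell-bounded contingency tables \cite{OAI26} and integer flows \cite{CL26}, and deterministic subexponential approximations of the permanent \cite{KLM26}. These results do not cover general TU polytopes, for which the problem is at least as hard as counting independent sets in bipartite graphs \cite{GJ23}. To our knowledge \eqref{eq:LMY} was the best general estimate.

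Repeated halving goes back at least to Schrijver's bound for edge colourings of regular bipartite graphs \cite{Sch82}. Our upper bound adapts Ball's method for sections of the cube \cite{Bal89}. It also uses the entropy of a random basis, as in \cite{AOV21}.

\paragraph{Log-concavity.}
The combinatorial input for our lower bound is \cite[Lemma 3.3]{LMY}, which extends an argument of Csikv\'ari and Imolay \cite{CI20} on Eulerian orientations. Theorem \ref{main-LC}(c) rests on an entropy inequality for several random vectors. For two random integers that inequality is due to Gozlan, Roberto, Samson and Tetali \cite{GRST}, and it is an entropic form of the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL19}.

\subsection{AI Declaration}

The arguments and the text of this paper were produced by an AI system. The proofs use no computer calculations, and they have not been formally verified.

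\section{Central fibers of TU polytopes}

A sequence $w:\Z\to\R_{\ge0}$ is \emph{log-concave} if its support is an interval and $w(t)^2\ge w(t-1)w(t+1)$ for all $t$. Products and convolutions of log-concave sequences are log-concave. We write $H$ for Shannon entropy, with natural logarithms. In this section $M$ is an $m\times n$ TU matrix.

\begin{fact}[Hoffman--Kruskal, see {\cite[Chapter 19]{Sch86}}]\label{fact:HK}
Let $a\in\Z^m$, and let $l,u$ have integer or infinite entries. If $\{y: l\le y\le u,\ My=a\}$ is bounded, then it is the convex hull of its lattice points.
\end{fact}

\begin{fact}\label{fact:ent}
A random vector $X\in\Z^m$ with covariance matrix $\Gamma$ satisfies
\[
\max_a\P(X=a)\ge e^{-H(X)}\ge\det\left(2\pi e\,(\Gamma+\tfrac1{12}I)\right)^{-1/2}.
\]
\end{fact}

Indeed, adding an independent uniform point of $[0,1]^m$ to $X$ gives a vector with differential entropy $H(X)$ and covariance $\Gamma+\frac1{12}I$. Among vectors with this covariance the Gaussian has the largest entropy.

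\begin{fact}[{\cite[Theorem 1.1]{BMM22}}]\label{fact:BMM}
If $X\in\Z$ has a log-concave distribution with variance $v$, then $\max_t\P(X=t)\le2(1+4v)^{-1/2}$. If $X$ is also symmetric, then $\max_t\P(X=t)\le(1+2v)^{-1/2}$.
\end{fact}

The next lemma is from \cite{LMY}. We repeat its short proof for completeness.

\begin{lemma}[{\cite[Lemma 3.3]{LMY}}]\label{lem:centre}
For $l\le u$ in $\Z^n$, let $N_{l,u}(a)$ be the number of lattice points $y$ with $l\le y\le u$ and $My=a$. If $c=\frac12M(l+u)$ is integral, then $N_{l,u}(a)\le N_{l,u}(c)$ for all $a$.
\end{lemma}
\begin{proof}
We induct on $\|u-l\|_1$. A pair $y,y'$ of points counted by $N_{l,u}(a)$ is encoded bijectively by $d=|y-y'|$, $p=(y-y')_+$ and $\min(y,y')$. Separating the term $d=0$ gives
\[
N_{l,u}(a)^2-N_{l,u}(a)=\sum_{d}E(d)\,N_{l,u-d}\left(a-\tfrac12Md\right).
\]
Here $d$ runs over the nonzero integer vectors with $0\le d\le u-l$ and $Md\in2\Z^m$, and $E(d)$ counts the vectors $p\in\prod_j\{0,d_j\}$ with $Mp=\frac12Md$. By induction every term on the right is largest at $a=c$. Fact \ref{fact:HK} gives $N_{l,u}(c)\ge1$, and $x^2-x$ is strictly increasing for $x\ge1$, so the claim follows.
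\end{proof}

\begin{corollary}\label{cor:weights}
\begin{enumerate}
\item[(a)] Let $s\in\Z^n$ with $Ms\in2\Z^m$. Let $Z_1,\dots,Z_n$ be independent, where $Z_j$ has a finitely supported log-concave distribution symmetric about $s_j/2$. Then $\frac12Ms$ is a most likely value of $MZ$.
\item[(b)] Let $w_1,\dots,w_n$ be finitely supported log-concave sequences, and put $F(a)=\sum_{y\in\Z^n,\,My=a}\prod_jw_j(y_j)$. Then $t\mapsto F(a+tc)$ is log-concave for all $a,c\in\Z^m$.
\end{enumerate}
\end{corollary}
\begin{proof}
The law of $Z_j$ is a mixture of uniform laws on integer intervals $[l_j,s_j-l_j]$, so (a) follows from Lemma \ref{lem:centre}.

For (b), expand $F(a+c)F(a-c)$ and $F(a)^2$ as sums over pairs $(y,y')$, and group the pairs by $s=y+y'$. In both sums $Ms=2a$. For fixed $s$, the weight $w_j(y_j)w_j(s_j-y_j)$ is log-concave in $y_j$ and symmetric about $s_j/2$. So by (a) the pairs with $My=a+c$ weigh no more than those with $My=a$. Hence $F(a+c)F(a-c)\le F(a)^2$ for all $a$. The set of $t$ with $F(a+tc)>0$ is an interval, by convexity and Fact \ref{fact:HK}.
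\end{proof}

We also need a standard comparison of variances (see \cite{Whi85}).

\begin{lemma}\label{lem:var}
Let $\rho$ be a probability distribution on $\Z$ with finite variance, and let $\kappa$ be a finitely supported log-concave sequence. If $\rho\kappa$ is a probability distribution with the same mean as $\rho$, then its variance is at most that of $\rho$.
\end{lemma}
\begin{proof}
The set $\{t:\kappa(t)\ge1\}$ is a nonempty integer interval $[p,q]$. Hence $(\kappa(t)-1)(t-p)(t-q)\le0$ for all $t\in\Z$. Sum this against $\rho$.
\end{proof}

\section{The probability of hitting the mean}

The goal of this section is the following local limit estimate, which has no asymptotic hypotheses. We regard the constant $0$ as a geometric random variable.

\begin{theorem}\label{thm:local}
Let $M$ be an $m\times n$ TU matrix. Let $Y_1,\dots,Y_n\in\Z_{\ge0}$ be independent and log-concave, with means $z_j$ and variances $v_j$, and let $I_j$ be the convex hull of the support of $Y_j$. Suppose that $b=Mz$ is integral and that $Q_Y=\{y\in\prod_jI_j:My=b\}$ is bounded. Put $\Sigma=M\diag(v)M^\top$. Then
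\[
\frac{\left(\frac{3\eta}{\pi e}\right)^{m/2}}{\sqrt{\det(\Sigma+\eta I)}}
\le\P(MY=b)\le\max_a\P(MY=a)\le
\frac{(e+\eta)^{m/2}}{\sqrt{\det(\Sigma+\eta I)}}
\]
holds with $\eta=\frac1{12}$. If every $Y_j$ is geometric on $\Z_{\ge0}$, it also holds with $\eta=\frac16$.
\end{theorem}

\subsection{The lower bound}

For $\ell\ge0$, let $P_\ell$ be the law of the sum of $2^\ell$ independent copies of $Y$. It is a product of log-concave laws, and it is positive on the finite set $\Lambda_\ell=2^\ell Q_Y\cap\Z^n$. Define
\[
f_\ell(\theta)=\sum_{s\in\Lambda_\ell}P_\ell(s)\,e^{\langle\theta,\,s-2^\ell z\rangle},
\qquad c_\ell=\inf_{\theta\in\R^n}f_\ell(\theta).
\]
Since $c_0\le f_0(0)=\P(MY=b)$, it is enough to bound $c_0$ from below.

Each $z_j$ lies in the relative interior of $I_j$. So $2^\ell z$ lies in the relative interior of $2^\ell Q_Y$, which is the convex hull of $\Lambda_\ell$ by Fact \ref{fact:HK}. The infimum is therefore attained at some $\theta_\ell$. The gradient vanishes there, so
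\[
\nu_\ell(s)=c_\ell^{-1}P_\ell(s)\,e^{\langle\theta_\ell,\,s-2^\ell z\rangle}\qquad(s\in\Lambda_\ell)
\]
is a probability distribution with mean $2^\ell z$.

Fix $\ell\ge1$, and let $S,S'$ be independent with law $P_{\ell-1}$. Put
\[
\gamma_j(t)=\Var(S_j\mid S_j+S_j'=t).
\]
We first show that these conditional variances have the expected size under $\nu_\ell$.

\begin{lemma}\label{lem:gamma}
With $\eta$ as in Theorem \ref{thm:local}, we have $\E_{s\sim\nu_\ell}\,\gamma_j(s_j)\le2^{\ell-1}v_j/(12\eta)$ for every $j$.
\end{lemma}
\begin{proof}
Let $\rho$ be the law of $S_j$. The $j$-th marginal of $\nu_\ell$ has the form $(\rho*\rho)(t)\,\kappa(t)$ with $\kappa$ finitely supported and log-concave. To see this, truncate all coordinates to a box containing $\Lambda_\ell$. Then apply Corollary \ref{cor:weights}(b) to $M$ with column $j$ deleted, along the line $2^\ell b-ta_j$.

Draw $s_j$ from this marginal, and split it as $U+U'$ according to the law of $(S_j,S'_j)$ given $S_j+S_j'=s_j$. Then $\P(U=t,U'=t')=\rho(t)\rho(t')\kappa(t+t')$. So the law of $U$ is $\rho\tilde\kappa$, where $\tilde\kappa(t)=\sum_{t'}\rho(t')\kappa(t+t')$ for $t\ge0$ and $\tilde\kappa(t)=0$ for $t<0$. This sequence is finitely supported and log-concave. By symmetry $\E U=2^{\ell-1}z_j$, which is the mean of $\rho$. Lemma \ref{lem:var} gives
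\[
\E\,\gamma_j(s_j)=\E\Var(U\mid U+U')\le\Var U\le2^{\ell-1}v_j .
\]
This is the claim for $\eta=\frac1{12}$.

Now let $Y_j$ be geometric. Given $S_j+S_j'=t$, the variable $S_j$ is beta-binomial with both shape parameters $2^{\ell-1}$, so
\[
\gamma_j(t)=\frac{t(t+2^\ell)}{4(2^\ell+1)}.
\]
This is a convex quadratic. By Lemma \ref{lem:var}, its expectation under $(\rho*\rho)\kappa$ is at most its expectation under $\rho*\rho$. The latter is $\frac14\E(S_j-S_j')^2=2^{\ell-2}v_j$, which is the claim for $\eta=\frac16$.
\end{proof}

\begin{lemma}\label{lem:step}
For every $\ell\ge1$,
\[
c_{\ell-1}^2\ \ge\ c_\ell\cdot\det\left(\frac{\pi e}{6\eta}\,2^{\ell-1}(\Sigma+\eta I)\right)^{-1/2}.
\]
\end{lemma}
\begin{proof}
For $s\in\Lambda_\ell$ let $\beta(s)=\P(MS=\frac12Ms\mid S+S'=s)$. Given $S+S'=s$, the coordinates $S_j$ are independent, finitely supported, log-concave and symmetric about $s_j/2$. Also $Ms=2^\ell b$ is even. By Corollary \ref{cor:weights}(a) and Fact \ref{fact:ent},
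\[
\log\beta(s)\ge-\tfrac12\log\det\left(2\pi e\left(M\diag(\gamma_j(s_j))M^\top+\tfrac1{12}I\right)\right).
\]
We average over $\nu_\ell$, using the concavity of $\log\det$ and Lemma \ref{lem:gamma}. Since $\frac1{12}\le\frac{2^{\ell-1}}{12\eta}\,\eta$, this gives
\begin{equation}\label{eq:beta}
\E_{\nu_\ell}\log\beta\ge-\tfrac12\log\det\left(2\pi e\,\frac{2^{\ell-1}}{12\eta}(\Sigma+\eta I)\right).
\end{equation}
Next expand $f_{\ell-1}(\theta)^2$ as a sum over pairs in $\Lambda_{\ell-1}$, and group the pairs by their sum:
\[
f_{\ell-1}(\theta)^2=\sum_{s\in\Lambda_\ell}P_\ell(s)\beta(s)\,e^{\langle\theta,\,s-2^\ell z\rangle}
=c_\ell\,\E_{s\sim\nu_\ell}\left[\beta(s)\,e^{\langle\theta-\theta_\ell,\,s-2^\ell z\rangle}\right].
\]
Since $\nu_\ell$ has mean $2^\ell z$, Jensen's inequality shows that the right side is at least $c_\ell\exp\E_{\nu_\ell}\log\beta$. Take the infimum over $\theta$ and use \eqref{eq:beta}.
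\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:local}]
Iterating Lemma \ref{lem:step} gives, for every $K\ge1$,
\[
\log c_0\ge2^{-K}\log c_K-\frac12\sum_{\ell=1}^K2^{-\ell}\left[\log\det\left(\frac{\pi e}{6\eta}(\Sigma+\eta I)\right)+(\ell-1)\,m\log2\right].
\]
By Fact \ref{fact:HK}, the point $2^Kz$ is a convex combination of points $s\in\Lambda_K$ with $\lfloor2^Kz\rfloor\le s\le\lceil2^Kz\rceil$. For any $\theta$, one of these points has $\langle\theta,s-2^Kz\rangle\ge0$. Thus $c_K$ is at least the smallest value of $P_K$ at such a point.

The support of each nonconstant $Y_j$ contains two consecutive integers, so the one-dimensional local limit theorem \cite[Chapter VII]{Pet75} applies to it. It shows that this smallest value is at least $c\,2^{-Kn/2}$ for all large $K$, where $c>0$ is independent of $K$. Hence $\liminf_K2^{-K}\log c_K\ge0$.

Finally $\sum_{\ell\ge1}2^{-\ell}=\sum_{\ell\ge1}(\ell-1)2^{-\ell}=1$. Letting $K\to\infty$ we obtain $c_0\ge\det\left(\frac{\pi e}{3\eta}(\Sigma+\eta I)\right)^{-1/2}$.
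\end{proof}

\subsection{The upper bound}

We prove a form of the bound that is preserved under contraction of a column. The set $D$ below consists of dummy columns, which carry no random variable and account for the term $\eta I$.

\begin{proposition}\label{prop:upper}
Let $A$ be an integer matrix with $r$ rows and rank $r$, all of whose $r\times r$ minors are $0$ or $\pm1$. Let its columns $a_j$ be indexed by a disjoint union $J\cup D$. Let $Y_j$, $j\in J$, be independent log-concave random integers with variances $u_j>0$, and put $u_j=\eta>0$ for $j\in D$. Define
\[
p=\max_a\P\Big(\sum_{j\in J}Y_ja_j=a\Big),\qquad\Delta=\det\left(A\diag(u)A^\top\right).
\]
Then $p^2\Delta\le e^r(1+\eta/e)^{|D|}$.
\end{proposition}
\begin{proof}
We induct on $r$. For $r=0$ we have $p=\Delta=1$. By the Cauchy--Binet formula, $\Delta=\sum_B\prod_{j\in B}u_j$, where $B$ runs over the column bases. Let $\mathbf B$ be a random basis with $\P(\mathbf B=B)=\Delta^{-1}\prod_{j\in B}u_j$. Put $q_j=\P(j\in\mathbf B)$, so that $\sum_jq_j=r$.

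\emph{Case 1: $q_j\ge1/e$ for some $j\in J$.} The column $a_j$ belongs to a basis of $\Z^r$, so after an integral change of coordinates it is the first unit vector. Delete this column and the first row. The resulting matrix satisfies the hypotheses, and its bases are the sets $B\setminus\{j\}$ with $j\in B$. Let $p',\Delta'$ be its parameters. Then $\Delta'=q_j\Delta/u_j$.

The last $r-1$ equations of $\sum_iY_ia_i=a$ do not involve $Y_j$, and the first one determines $Y_j$ from the other variables. By Fact \ref{fact:BMM},
\[
p\le p'\max_t\P(Y_j=t)\le p'u_j^{-1/2}.
\]
Hence $p^2\Delta\le p'^2\Delta'/q_j\le e\,p'^2\Delta'$, and we conclude by induction.

\emph{Case 2: $q_j<1/e$ for all $j\in J$.} Let $J_+=\{j\in J:q_j>0\}$, and let $\varphi_j(x)=\E e^{2\pi ixY_j}$ for $x\in\R/\Z$. By Fourier inversion and H\"older's inequality with the weights $\P(\mathbf B=B)$,
\[
p\le\int\prod_{j\in J_+}|\varphi_j(\langle a_j,\theta\rangle)|\,d\theta
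\le\prod_B\Bigg(\int\prod_{j\in B\cap J_+}|\varphi_j(\langle a_j,\theta\rangle)|^{1/q_j}\,d\theta\Bigg)^{\P(\mathbf B=B)},
\]
where the integrals are over $(\R/\Z)^r$. For each basis $B$, the map $\theta\mapsto(\langle a_j,\theta\rangle)_{j\in B}$ is an automorphism of this torus. So the integrals factor, and
\[
p\le\prod_{j\in J_+}\Big(\int_0^1|\varphi_j|^{1/q_j}\Big)^{q_j}.
\]
As $1/q_j>2$, there is an integer $k\ge1$ with $2k\le1/q_j\le4k$. Let $W$ be a sum of $k$ independent copies of $Y_j-Y_j'$, where $Y_j'$ is an independent copy of $Y_j$. Then $W$ is symmetric and log-concave with variance $2ku_j$, and Fact \ref{fact:BMM} gives
\[
\int_0^1|\varphi_j|^{1/q_j}\le\int_0^1|\varphi_j|^{2k}=\P(W=0)\le(4ku_j)^{-1/2}\le(q_j/u_j)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:p}
2\log p\le\sum_{j\in J_+}q_j\log(q_j/u_j).
\end{equation}
To bound $\Delta$, let $h$ be the binary entropy function. By subadditivity of entropy,
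\[
\log\Delta=H(\mathbf B)+\sum_jq_j\log u_j\le\sum_j\big(h(q_j)+q_j\log u_j\big).
\]
For $j\in J_+$ we use $h(q)\le q\log(e/q)$. For $j\in D$ we use $h(q)+q\log\eta\le q+\log(1+\eta/e)$. The remaining terms vanish. This gives
\[
\log\Delta\le r+\sum_{j\in J_+}q_j\log(u_j/q_j)+|D|\log(1+\eta/e),
\]
and adding \eqref{eq:p} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:local}]
Constant variables $Y_j$ only translate $MY$, so we may discard them. Apply Proposition \ref{prop:upper} to the TU matrix $A=[M\ \ I]$, with $D$ indexing the columns of $I$. Then $r=|D|=m$ and $\Delta=\det(\Sigma+\eta I)$, so $p^2\Delta\le(e+\eta)^m$.
\end{proof}

\section{Bounds for lattice points of TU polytopes}

\subsection{A bound in terms of the number of equations}

We allow upper bounds $k\in(\Z_{\ge1}\cup\{\infty\})^n$ and weights $w\in\R^n_{>0}$. Put
\[
Q_k(a)=\{y\in\R^n:0\le y\le k,\ My=a\},\qquad T(a)=\sum_{y\in Q_k(a)\cap\Z^n}w^y .
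\]
Let $g_{k_j}(x)$ be the largest entropy of a distribution on the integers of $[0,k_j]$ with mean $x$, so that $g_\infty=g$. This function is strictly concave. At each finite endpoint of its domain it vanishes and has infinite slope.

Assume that $Q_k(b)$ is nonempty and bounded. Let $z$ be the maximizer on $Q_k(b)$ of
\[
G(x)=\sum_j\big(g_{k_j}(x_j)+x_j\log w_j\big).
\]
Let $Y_1,\dots,Y_n$ be independent, where $Y_j$ has the entropy-maximizing distribution with mean $z_j$. Each $Y_j$ is constant, geometric or truncated geometric, hence log-concave. The following lemma is the maximum entropy principle of \cite{BH10}, with boundary cases included.

\begin{lemma}\label{lem:maxent}
There is $\lambda\in\R^m$ with the following property. Let $\mu$ be a finitely supported distribution on $\Z^m$ with mean $b$, and suppose $T(a)>0$ on its support. Then for every $a$ in the support,
\[
\P(MY=a)=T(a)\,e^{-G(z)-\langle\lambda,\,a-b\rangle}.
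\]
In particular $\P(MY=b)=T(b)e^{-G(z)}$.
\end{lemma}
\begin{proof}
Let $J_0=\{j:z_j\in\{0,k_j\}\}$. Every $x\in Q_k(b)$ agrees with $z$ on $J_0$, since otherwise $G$ would have slope $+\infty$ at $z$ in the direction of $x$. Now let $a$ be in the support of $\mu$. Every $y\in Q_k(a)$ occurs with positive weight in a convex combination of points of $[0,k]$ that lies in $Q_k(b)$. So $y$ also agrees with $z$ on $J_0$.

For $j\notin J_0$ and integers $0\le t\le k_j$ we have
\[
\log\P(Y_j=t)=-g_{k_j}(z_j)-g'_{k_j}(z_j)(t-z_j).
\]
Optimality of $z$ gives $\lambda$ with $g'_{k_j}(z_j)+\log w_j=\langle\lambda,a_j\rangle$ for all $j\notin J_0$. Hence $\P(Y=y)=w^ye^{-G(z)-\langle\lambda,a-b\rangle}$ for each lattice point $y$ of $Q_k(a)$. Sum over $y$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $M$ be TU, and let $Q_k(b)$ be nonempty and bounded. Let $\Sigma$ be the covariance matrix of $MY$. Put $\eta=\frac16$ if all $k_j$ are infinite, and $\eta=\frac1{12}$ otherwise. Then
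\[
\left(\frac{3\eta}{\pi e}\right)^{m/2}\le T(b)\,e^{-G(z)}\sqrt{\det(\Sigma+\eta I)}\le(e+\eta)^{m/2}.
\]
The ratio of the two bounds is $C_\eta^m$, where $C_{1/6}<7.02$ and $C_{1/12}<9.79$.
\end{theorem}
\begin{proof}
We have $Q_Y\subseteq Q_k(b)$ and $Mz=b$, so Theorem \ref{thm:local} applies. Combine it with Lemma \ref{lem:maxent}. The constants are
\[
C_{1/6}^2=2\pi e\left(e+\tfrac16\right)<49.28,\qquad C_{1/12}^2=4\pi e\left(e+\tfrac1{12}\right)<95.8. \qedhere
\]
\end{proof}

Now take all $k_j=\infty$ and all $w_j=1$. Then $e^{G(z)}=\mathcal E$ and $\Var Y_j=z_j(1+z_j)$, and we obtain the inequalities of Theorem \ref{main}.

\subsection{A bound in terms of the dimension}

When $n-\rank M$ is much smaller than $\rank M$, the following estimate is more accurate. It is in the spirit of the entropy bound of Kahn and Kim \cite{KK95} for linear extensions.

\begin{theorem}\label{thm:dim}
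Let $M$ be TU, let $Q$ be nonempty and bounded, and put $d=n-\rank M$. Define
\[
\mathcal D=\max_{x\in Q}\ \min_B\ \prod_{j\notin B}(1+x_j),
\]
where $B$ runs over the column bases of $M$. Then $2^{-d}\mathcal D\le N(b)\le e^d\mathcal D$.
\end{theorem}
\begin{proof}
Let $x\in Q$ be the mean of a uniformly random lattice point of $Q$. For any basis $B$, this random point is determined by its coordinates outside $B$. Hence
\[
\log N(b)\le\sum_{j\notin B}g(x_j)\le\sum_{j\notin B}\big(1+\log(1+x_j)\big),
\]
which proves the upper bound.

For the lower bound, let $x$ attain the maximum in $\mathcal D$. By Fact \ref{fact:HK} there is a lattice point $y\in Q$ with $y\ge\lfloor x\rfloor$. Put $\ell_j=\lfloor\log_2(y_j+1)\rfloor$, and put $E_i=\{j:\ell_j\ge i\}$ for $i\ge1$.

Consider the vectors $\chi\in\{0,1\}^n$ supported in $E_i$ with $M\chi\in2\Z^m$. There are at least $2^{|E_i|-\rank E_i}$ of them, where $\rank E_i$ is the rank of the corresponding columns. For each $\chi$, Fact \ref{fact:HK} provides an integer vector $0\le p\le\chi$ with $Mp=\frac12M\chi$. Fix one such $p$ and put $\xi=2p-\chi$. Then $M\xi=0$ and $|\xi|=\chi$.

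Choose one of these vectors $\xi^{(i)}$ for each $i$, and form $y+\sum_i2^{i-1}\xi^{(i)}$. Its $j$-th coordinate differs from $y_j$ by at most $2^{\ell_j}-1\le y_j$, so it is a lattice point of $Q$. Different choices give different points, since $\xi^{(1)},\xi^{(2)},\dots$ can be recovered in turn by reduction modulo $2$.

Build a basis $B$ greedily in order of decreasing $y_j$, so that $|B\cap E_i|=\rank E_i$ for all $i$. Then
\[
N(b)\ge\prod_i2^{|E_i\setminus B|}=\prod_{j\notin B}2^{\ell_j}\ge\prod_{j\notin B}\frac{y_j+2}2\ge2^{-d}\prod_{j\notin B}(1+x_j)\ge2^{-d}\mathcal D.\qedhere
\]
\end{proof}

\subsection{Tightness of the bound}\label{sec:tight}

Let $\mathcal G=\mathcal E/\sqrt{\det(\Sigma+\frac16I)}$ be the estimate in Theorem \ref{main}. Take $M=I$ and $b=(t,\dots,t)$. Then $N(b)=1$ and
\[
\frac{N(b)}{\mathcal G}=\left(\frac{t^t\sqrt{t^2+t+1/6}}{(t+1)^{t+1}}\right)^m .
\]
This equals $6^{-m/2}$ at $t=0$ and tends to $e^{-m}$ as $t\to\infty$. So the gap in Theorem \ref{main} must be exponential in $m$, which completes the proof of that theorem. The example also shows that the base $(2\pi e)^{-1/2}\approx0.242$ of the lower bound cannot be raised above $e^{-1}\approx0.368$.

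On instances where the lower bound in \eqref{eq:LMY} is nearly attained, it can exceed ours by a constant factor per equation. In general both sides of \eqref{eq:LMY} can be far from the truth. Take $p\times p$ contingency tables with all $2p$ margins equal to $p$. Here $z$ is the all-ones vector and $\Sigma=2MM^\top$. The eigenvalues of $\Sigma$ are $0$, $4p$, and $2p$ with multiplicity $2p-2$. Theorem \ref{main} gives $N(b)=p^{-p}e^{O(p)}\mathcal E$, whereas \eqref{eq:LMY} only places $N(b)$ between $p^{-4p}e^{O(p)}\mathcal E$ and $\mathcal E$.

\section{Log-concavity beyond lines}\label{sec:LC}

\subsection{A counterexample}

Fix $L\ge1$. We use variables $t_i$, $u_{l,i}$ and $v_{l,i}$, for $i\in[3]$ and $l\in[L]$. Let $M_L$ be the coefficient matrix of the system
\begin{equation}\label{eq:system}
\begin{aligned}
t_i+u_{l,i}+v_{l,i}&=1&&(l\in[L],\ i\in[3]),\\
u_{l,1}+u_{l,2}+u_{l,3}&=p&&(l\in[L]),\\
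t_1+t_2+t_3&=3-p-q,
\end{aligned}
\end{equation}
and let $a(p,q)$ be the right-hand side. The solutions are $L$ tables of size $3\times3$ that share their first row $t$. The matrix has $m=4L+1$ rows and bounded fibers.

\begin{lemma}\label{lem:unimod}
The matrix $M_L$ has rank $m$, and all its $m\times m$ minors are $0$ or $\pm1$.
\end{lemma}
\begin{proof}
Write $M=M_L$. The columns of $t_3$, of all $u_{l,3}$ and of all $v_{l,i}$ form a triangular matrix with determinant $\pm1$. So the rank is $m$.

Let $B$ be any column basis and $C$ its complement, so that $|C|=2L+2$. Regard the variables as linear forms on $\ker M$. The forms in $C$ are a basis of the dual space. We claim that every variable is an \emph{integer} combination of them. The claim says that $M_B^{-1}M$ is an integer matrix. Since $M$ has a maximal minor equal to $\pm1$, it then follows that $\det M_B^{-1}$ is an integer, and so $\det M_B=\pm1$.

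On $\ker M$ we have $\sum_it_i=0$, $\sum_iu_{l,i}=0$ and $v_{l,i}=-u_{l,i}-t_i$. For each $l$, the set $C$ meets at least two of the three pairs $\{u_{l,i},v_{l,i}\}$. Indeed, if it missed the pairs $i$ and $i'$, then the kernel vector with $u_{l,i}=v_{l,i'}=1$, $u_{l,i'}=v_{l,i}=-1$ and all other entries zero would vanish on $C$.

For each $l$ choose two forms of $C$ from different pairs, and let $C_0$ be the set of these $2L$ forms. Say that for a given $l$ the chosen pairs are $i=1,2$. Up to sign the chosen forms are $u_{l,1}+\epsilon_1t_1$ and $u_{l,2}+\epsilon_2t_2$, with $\epsilon_i\in\{0,1\}$. Modulo the integer span of $C_0$,
\[
u_{l,i}\equiv-\epsilon_it_i,\qquad v_{l,i}\equiv-(1-\epsilon_i)t_i\qquad(i=1,2),
\]
\[
u_{l,3}\equiv\epsilon_1t_1+\epsilon_2t_2,\qquad v_{l,3}\equiv-(\epsilon_1t_1+\epsilon_2t_2+t_3).
\]
Since $\sum_it_i=0$, every variable is congruent to $0$ or to some $\pm t_i$. The two forms in $C\setminus C_0$ are linearly independent modulo $C_0$, so they are congruent to $\pm t_i$ and $\pm t_{i'}$ with $i\ne i'$. Thus $t_1,t_2,t_3$ lie in the integer span of $C$, and hence so does every variable.
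\end{proof}

\begin{proof}[Proof of Theorem \ref{main-LC}(a)]
Every nonnegative integer solution of \eqref{eq:system} has entries in $\{0,1\}$. For $p,q\ge0$ with $p+q\le3$, choose the $p+q$ zeros of $t$, and then choose the support of each $u_l$ among them. This gives
\[
N(a(p,q))=\binom3{p+q}\binom{p+q}p^L .
\]
The map $(p,q)\mapsto a(p,q)$ is affine, and $(1,1)$ is the average of $(0,0)$, $(2,1)$ and $(1,2)$. The counts at these three points are $1$, $3^L$ and $3^L$, while the count at $(1,1)$ is $3\cdot2^L$. So the ratio of the two sides of \eqref{eq:Q} is
\[
\frac{3\cdot2^L}{3^{2L/3}}=3\left(\frac89\right)^{L/3}.
\]
This is less than $1$ for $L\ge28$, because $(9/8)^{28}>27$.

It remains to pass to a TU matrix. Multiply the system by $M_B^{-1}$ for a basis $B$. By Lemma \ref{lem:unimod}, this is an invertible integral change of coordinates on the right-hand sides, and it does not change the solutions. The new matrix contains an identity block and has all maximal minors in $\{0,\pm1\}$, so it is TU.
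\end{proof}

\subsection{Approximate log-concavity}

Theorem \ref{main-LC}(b) is the case of the next result with all $k_j=\infty$ and all $w_j=1$.

\begin{corollary}\label{cor:approx}
In the setting of Theorem \ref{thm:count}, every finitely supported distribution $\mu$ on $\Z^m$ with mean $b$ satisfies
\[
T(b)\ge C_\eta^{-m}\prod_aT(a)^{\mu(a)}.
\]
\end{corollary}
\begin{proof}
We may assume that $T(a)>0$ on the support of $\mu$. The terms $\langle\lambda,a-b\rangle$ in Lemma \ref{lem:maxent} average to zero. By that lemma and Theorem \ref{thm:local},
\[
e^{-G(z)}\prod_aT(a)^{\mu(a)}=\prod_a\P(MY=a)^{\mu(a)}\le C_\eta^m\,\P(MY=b)=C_\eta^m\,e^{-G(z)}T(b).\qedhere
\]
\end{proof}

\subsection{Exact log-concavity for cographic matrices}

For difference constraints there is a canonical way to round an average of solutions. The next lemma shows that this rounding loses no entropy.

\begin{lemma}\label{lem:round}
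Finitely supported random vectors $X_1,\dots,X_R\in\Z^d$ can be coupled so that the vectors
\[
Z_i=\left\lfloor\frac{X_1+\dots+X_R+(i-1)\mathbf 1}R\right\rfloor\qquad(i\in[R])
\]
satisfy $\sum_iH(Z_i)\ge\sum_iH(X_i)$.
\end{lemma}
\begin{proof}
First let $d=1$. After a common shift we may assume that all $X_i\ge0$. Let $U$ be uniform on $(0,1)$. For a finite multiset $K\subset[0,1)$, let $X_K$ be the number of points of $K$ below $U$. Realize $X_i$ as $X_{K_i}$, where $K_i$ consists of those values $\P(X_i\le t)$, $t\ge0$, that are less than $1$. List the points of all the $K_i$ together as $x_1\le x_2\le\cdots$. Then $Z_i=X_{K_i'}$, where $K_i'$ consists of the points $x_h$ with $h+i-1\equiv0\pmod R$.

The probabilities of the values of $X_K$ are the lengths $\tau$ of the gaps into which $K$ cuts $[0,1]$. Since $-\tau\log\tau=\int_0^1\min(\tau,s)\frac{ds}s-\tau$, we have
\[
H(X_K)=\int_0^1\lambda_K(s)\,\frac{ds}s-1,\qquad\lambda_K(s)=\sum_{\text{gaps}}\min(\tau,s).
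\]
Here $\lambda_K(s)$ is the measure of the set of $y\in(0,1)$ such that $y\le s$ or $[y-s,y)$ meets $K$. Suppose the window $[y-s,y)$ contains $q$ of the points $x_h$. Then it meets at most $\min(q,R)$ of the multisets $K_i$. It meets exactly $\min(q,R)$ of the multisets $K_i'$, because the $q$ indices are consecutive. Hence $\sum_i\lambda_{K_i'}\ge\sum_i\lambda_{K_i}$, which settles the case $d=1$.

For general $d$, couple the coordinates one at a time. Let $\mathcal F_j$ denote the first $j-1$ coordinates of all the $X_i$. Given $\mathcal F_j$, apply the above coupling to the laws of $X_{i,j}$ given $X_{i,<j}$. Since $\mathcal F_j$ determines $Z_{i,<j}$,
\[
\sum_iH(Z_{i,j}\mid Z_{i,<j})\ge\sum_iH(Z_{i,j}\mid\mathcal F_j)\ge\sum_iH(X_{i,j}\mid X_{i,<j}).
\]
Sum over $j$ and use the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-LC}(c)]
We may assume that $N(a)>0$ on the support of $\mu$. After removing dependent rows, $M$ has an integer right inverse $M^+$. The distributions with mean $b$ and support inside a given finite set form a rational polytope, on which $\sum_a\mu(a)\log N(a)$ is linear. So we may assume that $\mu$ is rational, that is, uniform on a list $b_1,\dots,b_R$ with average $b$.

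Fix a vertex $o\in V$. For $a\in\Z^m$, the map $\phi\mapsto M^+a-\nabla\phi$ is a bijection from
\[
\Phi(a)=\{\phi\in\Z^V:\phi_o=0,\ \nabla\phi\le M^+a\}
\]
to the set counted by $N(a)$. Let $X_i$ be uniform on $\Phi(b_i)$, and couple these vectors by Lemma \ref{lem:round}. Their sum $X$ satisfies $X_o=0$ and $X_v\le X_u+R\,(M^+b)_{uv}$ on every edge $uv$. Adding $i-1$, dividing by $R$ and rounding down shows that $Z_i\in\Phi(b)$. Therefore
\[
R\log N(b)\ge\sum_iH(Z_i)\ge\sum_iH(X_i)=\sum_i\log N(b_i).\qedhere
\]
\end{proof}

\section{Efficiency of Approximation}\label{sec:alg}

We now prove Theorem \ref{main-alg}. Linear programming decides whether $Q$ is empty, in which case we output $0$. Otherwise remove dependent rows, so that $m=r$, and put $d=n-m$. If $m=0$ or $d=0$, then the bounded set $Q$ is a single lattice point and we output $1$.

Put $\Omega=1+\|b\|_1$. The inverse of a basis of $M$ has entries $0,\pm1$, so $Q\subseteq[0,\Omega-1]^n$. We use the ellipsoid method \cite[Section 4.3]{GLS88}. It maximizes a concave Lipschitz function, which can be evaluated to any precision in polynomial time, over an explicit rational polytope. For additive error $\epsilon$, the running time is polynomial in the input size, the logarithm of the Lipschitz constant, and $\log\frac1\epsilon$.

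\paragraph{The case $m\le d$.}
Replace $g$ on $(-\infty,\delta]$ by its tangent line at $\delta>0$. This makes $g$ Lipschitz and changes it by at most $\delta$ on $[0,\infty)$. Taking $\delta=\epsilon/(2n)$, we find a rational $x\in Q$ with $\sum_jg(x_j)\ge\log\mathcal E-\epsilon$. Since $g''\le-\Omega^{-2}$ on $(0,\Omega-1]$ and $z$ is the maximizer on $Q$, we have $\|x-z\|_2^2\le2\Omega^2\epsilon$.

Regard $\log\det(\Sigma+\frac16I)$ as a function of $z$. Its $j$-th partial derivative is
\[
(2z_j+1)\,a_j^\top\left(\Sigma+\tfrac16I\right)^{-1}a_j\in[0,12m\Omega].
\]
So evaluating it at $x$ in place of $z$ causes an error of at most $12m\Omega^2\sqrt{2n\epsilon}$. Hence, with $\log\frac1\epsilon=O(\log(mn\Omega))$, we can compute $\log\mathcal G$ within $0.01$. By Theorem \ref{main},
\[
\left|\log N(b)-\log\mathcal G-\frac m4\log\frac{e+1/6}{2\pi e}\right|\le\frac m2\log7.02<0.975\,m .
\]
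Allowing another $0.01$ for rounding the output, we obtain $\widehat N$ with $|\log N(b)-\log\widehat N|\le m$.

\paragraph{The case $d<m$.}
The function $x\mapsto\min_B\sum_{j\notin B}\log(1+x_j)$ is concave and Lipschitz on $\R^n_{\ge0}$, and the greedy algorithm finds a minimizing basis. So we can compute $\log\mathcal D$ within $0.01$. By Theorem \ref{thm:dim},
\[
\left|\log N(b)-\log\mathcal D-\frac d2\log\frac e2\right|\le\frac d2\log(2e)<0.85\,d ,
\]
and we obtain $\widehat N$ with $|\log N(b)-\log\widehat N|\le d$. \qed

\end{document}
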